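\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\at}{\mathrm{at}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tq}{T_{\mathrm q}}
\newcommand{\history}{\medskip\noindent\textbf{Historical note.} }

\begin{document}

\title[A short proof of the finite refutation theorem]
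{A short proof of the finite refutation theorem of Aubone and Iovino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubone and Iovino proved that a countable theory of closed conditions in
real-valued $L_{\omega_1\omega}$ has no models exactly when it can be refuted in
a game, by a well-founded tree with a finite contradiction at each leaf. We
derive their theorem, with all its assertions about the tree, from one
elementary equivalence and K\H{o}nig's lemma. We also give a short proof that
their theory of countably additive quantum probability has no dispersion-free
model. Finally, we show that no refutation of the dispersion-free theory has
finite rank, which answers a question of theirs.
\end{abstract}
\maketitle

\begin{center}{\small\scshape Overview}\end{center}
\begin{quote}\small
In the game, a builder asserts that the values of sentences lie in certain
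intervals, and a challenger makes him support each assertion by simpler ones. An
assertion is true precisely when every challenge to it can be met truthfully.
Read in one direction, this fact lets a builder who has a model play forever.
Read in the other, it shows that a builder who survives every challenge has
described a model.

In the quantum application, countable additivity produces a unit vector $e$ of
probability $1$. Three more orthonormal vectors $f_1,f_2,f_3$ can then be given
signs for which each $e+f_i$ has probability $1$. Their span with $e$ has an
orthogonal basis each of whose members is orthogonal to some $e+f_i$, and this
is a contradiction.
\end{quote}

\section*{Introduction}

An inconsistent infinitary theory need not have an inconsistent finite subset.
The main theorem of Aubone and Iovino~\cite[Theorem~A]{AI} provides a substitute
in real-valued logic: every inconsistent countable theory of closed conditions
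is refuted by a strategy in a model existence game. Their motivating example is
the theory $T^{01}$ of a countably additive quantum probability with values in
$\{0,1\}$, which they prove inconsistent~\cite[Theorem~C]{AI}. We give shorter
proofs of the theorem and of this inconsistency, for the same game and the same
axioms. We take definitions from~\cite{AI}, but use none of its results.

The closest earlier proof of the refutation theorem is the original
one~\cite[Theorem~3.3 and Corollary~3.5]{AI}, which adapts V\"a\"an\"anen's
treatment of two-valued logic~\cite{Va11,Va22}. It goes through the twelve rules
of the game to obtain a strategy from a model, and goes through them again to
obtain a model from a play. It returns to the first argument to analyze the
leaves, and passes to a second game to extract a finite inconsistent subset.
Here the rules are verified once, in a lemma with three cases
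(Lemma~\ref{lem:equiv}), from which both directions and the assertion about
leaves follow. The challenger reads her moves from one list fixed before the
play, and no second game is needed. The underlying method is still that of Beth
and Hintikka; what we remove is repeated verification and scheduling.

For the quantum theory we remove most of the machinery. The proof in~\cite{AI}
builds a vector space from formal multiples, completes it, and maps the events
into its lattice of closed subspaces by von Neumann's alternating projection
theorem. It ends with a parity count over eighteen rays and nine
bases~\cite{CEG}. We regard a vector $x$ as the function $\ip{x}{\cdot}$, so
that the linear structure is already present, and we compute meets and joins
only for commuting projections, where no limit has to be identified. A choice
of three signs takes the place of the table of rays.

\subsection*{Main results of the paper}
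The game $\mathrm G(T)$ is defined in Section~\ref{sec:game}. A \emph{countable
challenge} asks the builder to select a member of a countable supremum or
infimum. We write $\cP_\sigma$ for the tree of finite plays in which the
challenger follows the strategy $\sigma$.

\begin{mainthm}[Finite obstructions; Aubone and Iovino]\label{thm:A}
Let $T$ be a nonempty countable set of closed conditions of real-valued
$L_{\omega_1\omega}$ in a countable vocabulary. The challenger has a winning
strategy in $\mathrm G(T)$ if and only if $T$ has no models. Each winning
strategy $\sigma$ of hers has the following properties.
\begin{enumerate}
\item The tree $\cP_\sigma$ is well-founded, and the finitely many commitments
present at a leaf hold together in no structure.
\item Infinite branching occurs only at countable challenges. For each finite
sequence $\vec n$, the plays of $\cP_\sigma$ in which the answers to countable
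challenges form the sequence $\vec n$ have bounded length.
\item If $\cP_\sigma$ is finitely branching, then it is finite and some finite
subset of $T$ has no models. It is finitely branching whenever the axioms of $T$
contain no countable supremum or infimum.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[No dispersion-free models; Aubone and Iovino]\label{thm:B}
No structure satisfies $T^{01}$.
\end{mainthm}

The challenger therefore wins $\mathrm G(T^{01})$. Aubone and Iovino show that
her tree must branch infinitely, and ask whether she can win within a fixed
number of rounds~\cite[Corollary~8.4 and Question~8.7]{AI}. She cannot.

\begin{mainthm}[No refutation of finite rank]\label{thm:C}
For each $N$, the builder has a strategy in $\mathrm G(T^{01})$ that does not
lose in the first $N$ rounds. Hence the tree of every winning strategy of the
challenger has plays of unbounded length and an infinitely branching node.
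\end{mainthm}

\subsection*{Organization of the paper}
Section~\ref{sec:logic} fixes the logic. Section~\ref{sec:game} states the rules
and contains the whole proof of Theorem~\ref{thm:A}. Section~\ref{sec:axioms}
lists the quantum axioms, and Sections~\ref{sec:B} and~\ref{sec:C} prove
Theorems~\ref{thm:B} and~\ref{thm:C}. The representation and definability
theorems of~\cite{AI}, which concern standard models, are not treated here.

\section{The logic}\label{sec:logic}

We use the logic of~\cite{ADI}, with the conventions of~\cite{AI}. A vocabulary
has sorts, function symbols (constants included) and predicate symbols, but no
equality. Each predicate symbol $R$ has a positive integer bound $r_R$ and the
range $\cV_R=[-r_R,r_R]$, except that a distinguished nullary symbol
$\mathbf 1$, of bound $1$, has $\cV_{\mathbf 1}=\{1\}$. A structure assigns
nonempty sets to the sorts, arbitrary functions to the function symbols, and an
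arbitrary $\cV_R$-valued function to each $R$.

Formulas take real values, and each formula $\varphi$ carries a bound
$r_\varphi$. They are generated as follows, with the evident semantics:
\begin{itemize}
\item atomic formulas $R(\bar t)$, with bound $r_R$;
\item the \emph{connectives} $s\varphi$ ($s\in\QQ$), $\varphi+\psi$ and
$\max(\varphi,\psi)$, with bounds $|s|r_\varphi$, $r_\varphi+r_\psi$ and
$\max(r_\varphi,r_\psi)$;
\item $\sup_x\varphi$ and $\inf_x\varphi$, with bound $r_\varphi$;
\item countable suprema $\bigvee_n\varphi_n$ and infima $\bigwedge_n\varphi_n$,
with bound $\sup_nr_{\varphi_n}$, provided that this number is finite and that
only finitely many variables are free in the family.
\end{itemize}
Infima could be defined from suprema, but the game takes them as primitive. Put
$\bar r_\varphi=\lceil r_\varphi\rceil$ and
$I_\varphi=[-\bar r_\varphi,\bar r_\varphi]$. This interval contains all values
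of $\varphi$ and is unaffected by substitution of terms.

A \emph{closed condition} is a requirement $\psi\le r$ or $\psi\ge r$, with
$\psi$ a sentence and $r$ rational. An axiom $\varphi(\bar x)\le r$ stands for
$\sup_{\bar x}\varphi\le r$, and $\varphi(\bar x)\ge r$ stands for
$\inf_{\bar x}\varphi\ge r$. Two formulas are compared by comparing their
difference with $0$, and an equation is a pair of inequalities.

\section{The model existence game and finite obstructions}\label{sec:game}

Fix a theory $T$ as in Theorem~\ref{thm:A}, in a countable vocabulary $\cL$.

\subsection{The setting}
Add to each sort a sequence of new constants, called \emph{witnesses}. Below,
structures interpret the witnesses, $\bar w$ is a possibly empty tuple of
witnesses, $v$ is a witness, $F$ is a function symbol of $\cL$, and sorts are
assumed to match. Sentences $R(\bar w)$ are called \emph{basic}.

A \emph{commitment} is an assertion $\varphi\in I$, where $\varphi$ is a
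sentence with finitely many witnesses and $I$ is a nonempty closed interval with
rational endpoints. A \emph{record} $F(\bar w)\mapsto v$ asserts that
$F(\bar w)$ and $v$ denote the same element. A \emph{position} is a finite set
of commitments and records with at most one record for each $F(\bar w)$. It is
\emph{infeasible} if, for some basic sentence $R(\bar w)$, no point of $\cV_R$
lies in all the intervals to which $R(\bar w)$ is committed. A position that
holds in some structure is therefore feasible.

The \emph{members} $\varphi_j$ of a sentence $\sup_x\theta(x)$ or
$\inf_x\theta(x)$ are the sentences $\theta(j)$, where $j$ ranges over the
witnesses. The members of a countable supremum or infimum are its terms
$\varphi_j$, where $j\in\NN$. With this notation, the game
of~\cite[Definition~3.2]{AI}, whose players are there named Olivia and Josh,
reads as follows.

\begin{definition}[The game $\mathrm G(T)$]
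Each \emph{challenge} has a family of \emph{options}, which are finite sets of
commitments and records. Two kinds of challenge are always available.
\begin{description}
\item[(Ax)] An axiom of $T$ is named. The only option is
$\psi\in[\min(-\bar r_\psi,r),r]$ if the axiom is $\psi\le r$, and
$\psi\in[r,\max(r,\bar r_\psi)]$ if it is $\psi\ge r$.
\item[(Tot)] A term $F(\bar w)$ is named. For each $v$, the record
$F(\bar w)\mapsto v$ is an option.
\end{description}
The others are challenges \emph{to} a commitment $\varphi\in[\alpha,\beta]$, and
are available when that commitment is in the position. Write
$\rho=\bar r_\varphi$.
\begin{description}
\item[(Tm)] Here $\varphi$ is atomic, and a subterm $F(\bar w)$ is named. For
each $v$ there is an option consisting of $F(\bar w)\mapsto v$ and
$\varphi'\in[\alpha,\beta]$, where $\varphi'$ results from writing $v$ for all
occurrences of $F(\bar w)$ in $\varphi$.
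\item[(Cn)] Here $\varphi=f(\varphi_1,\dots,\varphi_\ell)$ for a connective $f$,
and some $k\in\NN$ is named. Let $m\in\NN$ be least such that $f$ changes by at
most $2^{-k}$ between points of $\prod_jI_{\varphi_j}$ whose coordinates differ
by at most $2^{-m}$. Consider cells $D_j=[i_j2^{-m},(i_j+1)2^{-m}]$, with $i_j$
an integer. Each choice of cells for which $f$ maps
$\prod_j(D_j\cap I_{\varphi_j})$ into $[\alpha-2^{-k},\beta+2^{-k}]$ gives the
option $\{\varphi_j\in D_j\cap I_{\varphi_j}:1\le j\le\ell\}$.
\item[(Sup)] Here $\varphi$ is a supremum of either kind. Either an index $j$ is
named, and the only option is $\varphi_j\in[-\rho,\beta]$; or some $k\in\NN$ is
named, and each index $j$ gives an option $\varphi_j\in[\alpha-2^{-k},\rho]$.
\item[(Inf)] Here $\varphi$ is an infimum of either kind. The rule is like
(Sup), with the intervals $[\alpha,\rho]$ and $[-\rho,\beta+2^{-k}]$,
respectively.
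\end{description}
Options that would contain an empty interval are discarded.

The initial position is empty. In each round the challenger makes an available
challenge, and the builder adds one of its options to the position. His answer
is \emph{legal} subject to one restriction, on his choice of a witness. Under
(Tot) and (Tm), if $F(\bar w)$ already has a record, he must take the recorded
witness. Otherwise he must take a witness that occurs in the position, or the
\emph{first fresh witness}: the first one of its sort that occurs in neither the
position nor the challenge. He loses, and the play stops, when he has no legal
answer or the position becomes infeasible. He wins every infinite play.
\end{definition}

Two facts can be read off the rules. First, the intervals of an option do not
depend on the witness chosen, so a challenge that has an option has a legal
answer. Second, a position contains finitely many witnesses and a bounded
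interval meets finitely many cells. Hence only the countable challenges, those
in which the builder chooses $j\in\NN$, can have infinitely many legal answers.

\subsection{The rules are equivalences}
Challenges and options make sense for sets of witnesses of any size. The
following lemma can therefore be applied to any structure, after adding
temporary witnesses for its elements.

\begin{lemma}\label{lem:equiv}
Suppose that every element of $\fM$ is the value of a witness, and let $\varphi$
be a sentence that is not basic. A commitment $\varphi\in[\alpha,\beta]$ holds
in $\fM$ if and only if every challenge to it has an option that holds in $\fM$.
\end{lemma}

\begin{proof}
If $\varphi$ is atomic, it has at least one subterm $F(\bar w)$. For each such
subterm some record $F(\bar w)\mapsto v$ holds, and whenever the record holds,
$\varphi'$ and $\varphi$ have the same value.

If $\varphi=f(\varphi_1,\dots,\varphi_\ell)$, let $\xi$ be the tuple of values
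of the $\varphi_j$. When $f(\xi)\in[\alpha,\beta]$, cells containing the
coordinates of $\xi$ give an option, by the choice of $m$, and this option
holds. Conversely, a true option for each $k$ places $f(\xi)$ in
$\bigcap_k[\alpha-2^{-k},\beta+2^{-k}]=[\alpha,\beta]$.

If $\varphi$ is a supremum, its members have values $u_j\in[-\rho,\rho]$ and its
own value is $\sup_ju_j$. The assertion is then the equivalence
\[
\alpha\le\sup_ju_j\le\beta\iff
(\forall j\ \ u_j\le\beta)\ \text{ and }\
(\forall k\ \exists j\ \ u_j\ge\alpha-2^{-k}).
\]
For an infimum, change signs.
\end{proof}

\begin{lemma}\label{lem:answer}
Let the position $\fp$ hold in $\fM$. Consider an available challenge that does
not name an axiom false in $\fM$. It has a legal answer such that the new
position holds in $\fM$, after at most one witness is reinterpreted.
\end{lemma}

\begin{proof}
With temporary witnesses added, the challenge has a true option: this is clear
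for (Ax) and (Tot), and is Lemma~\ref{lem:equiv} otherwise. Suppose that the
option involves the choice of a witness $v$. If the rules prescribe a recorded
witness, choose it instead; it has the same value as $v$. If not, choose the
first fresh witness and give it the value of $v$.
\end{proof}

\subsection{Finite obstructions}
The only outside result we need is K\H{o}nig's lemma~\cite{Ko}: a finitely
branching rooted tree with no infinite branch is finite.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{A strategy.}
Every finite play has countably many extensions by one round, so only countably
many challenges occur in plays. List them as $q_0,q_1,\dots$, each infinitely
often. At round $i$, let the challenger make $q_i$ if it is available, and name
a fixed axiom if it is not. We show that if the builder survives, then $T$ has a
model.

Let $H$ be the union of the positions of the infinite play. It contains an
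option of every challenge (Ax) or (Tot), and of every challenge to one of its
own commitments. Define a structure $\fM$ whose elements are the witnesses, each
naming itself. Let $F(\bar w)$ be the witness recorded in $H$. Let $R(\bar w)$
be the supremum of the left endpoints of $\cV_R$ and of the intervals to which
$H$ commits $R(\bar w)$. Any two of these intervals meet, by feasibility, so
this number lies in all of them. Thus the records and the commitments on basic
sentences hold. An option of a challenge to a commitment involves only simpler
sentences: they have smaller height as formulas or, under (Tm), fewer
occurrences of function symbols of $\cL$. By Lemma~\ref{lem:equiv} and
induction, all of $H$ holds in $\fM$. The options of (Ax) make $\fM$ a model of
$T$.

\emph{The converse.}
Let $\sigma$ be any winning strategy of the challenger, and let $T_\sigma$ be
the set of axioms named in $\cP_\sigma$. Given a model of $T_\sigma$, the
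builder could use Lemma~\ref{lem:answer} to keep the position true, hence
feasible, in every round against $\sigma$. So $T_\sigma$ has no models, and
neither does $T$.

\emph{The tree.}
Since $\sigma$ wins, $\cP_\sigma$ has no infinite branch. At a leaf, either the
commitments on some basic sentence are incompatible, or a challenge to a
commitment has no option, whatever the supply of witnesses. In the second case
that commitment holds in no structure, by Lemma~\ref{lem:equiv}. This
proves~(1).

We have seen that only countable challenges branch infinitely. The plays whose
answers to countable challenges form an initial segment of $\vec n$ therefore
make up a finitely branching subtree, which is finite by K\H{o}nig's lemma. This
proves~(2). Likewise, if $\cP_\sigma$ is finitely branching, then it is finite,
and so is the inconsistent set $T_\sigma$. Finally, if no axiom contains a
countable supremum or infimum, then no commitment of a play does, and no
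countable challenge is ever available. This proves~(3).
\end{proof}

\history
Reading a model off a saturated branch is the method of Beth~\cite{Be} and
Hintikka~\cite{Hi}, carried to $L_{\omega_1\omega}$ by Makkai~\cite{Ma}. The
structure $\fM$ above is an instance of the construction in~\cite{AI}. The idea
of grouping tableau rules by their form, and of resting soundness and
completeness on the same semantic facts, comes from Smullyan's uniform
notation~\cite{Sm}. H\"ahnle extended that notation to many-valued
logics~\cite{Ha}.

\section{The vocabulary and the axioms}\label{sec:axioms}

We recall the quantum theory from~\cite[Sections~4 and~5]{AI}, keeping the
labels used there. It has a sort of vectors $x,y,z$, a sort of sequences $s,t$,
and a sort of events $a,b$.

The first two sorts have operations $\lambda x+\lambda'y$, for
$\lambda,\lambda'\in\QQ(i)$ with $|\lambda|+|\lambda'|\le1$, and predicates
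$\operatorname{Re}\ip xy$, $\operatorname{Im}\ip xy$ and $\|x\|$ of bound $1$.
There are vector constants $e_n$ and a sequence constant $\varepsilon$. Events
have the operations $0,1,\wedge,\vee,{}^\perp$ and a predicate $\mu$ of bound
$2$. Further function symbols give vectors $\pi(a,x)$, $\rep(a)$, $\kappa_ns$,
sequences $\iota_nx$, $\res_Ns$, and events $\at(x)$, $\spa(s)$. Each predicate
$R$ just listed has truncation symbols $R^\pm_{n,q}$ of bound $1$, for $n\ge1$
and $q\in\QQ$.

We write $\pi_ax$ for $\pi(a,x)$, $\limsup_n$ for $\bigwedge_N\bigvee_{n\ge N}$,
and $u\doteq u'$ for $\|\frac12u-\frac12u'\|\le0$. Minima and absolute values
are expressed by the connectives. The square $\varphi^2$ is the countable
supremum of $2q\varphi-q^2$ over the rationals $|q|\le r_\varphi$, and
$\varphi\psi$ is $\frac14(\varphi+\psi)^2-\frac14(\varphi-\psi)^2$. A complex
equation stands for two real ones. Put
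\begin{gather*}
[a\le b]=1-2\|\rep(a\wedge(a\wedge b)^\perp)\|,\qquad
[a=b]=\min([a\le b],[b\le a]),\\
b_N=\at(e_0)\vee\dots\vee\at(e_{N-1}),\qquad
c_N(s)=\at(\kappa_0s)\vee\dots\vee\at(\kappa_{N-1}s),
\end{gather*}
with $b_0=c_0(s)=0$. The theory $\Tq$, called $T$ in~\cite{AI}, has the
following axioms.

\begin{itemize}[leftmargin=4em,itemsep=1pt]
\item[(H1)] The form $\ip xy$ is hermitian and respects the linear operations in
$x$; $\|x\|\ge0$; $\|x\|^2=\operatorname{Re}\ip xx$; and $u\doteq u'$ for linear
terms denoting the same combination of variables.
\item[(H2)] $\ip{e_n}{e_m}=\delta_{nm}$ and
$\bigwedge_N\|\frac12x-\frac12\pi_{b_N}x\|\le0$.
\item[(OL)] $[u=u']\ge1$ for each defining equation $u=u'$ of ortholattices.
\item[(P)] $\pi_a(\lambda x+\lambda'y)\doteq\lambda\pi_ax+\lambda'\pi_ay$;
$\pi_a\pi_ax\doteq\pi_ax$; $\ip{\pi_ax}y=\ip x{\pi_ay}$.
\item[(Sub0)] $\pi_0x\doteq0$ and $\pi_1x\doteq x$.
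\item[(Sub1)] $\limsup_n\|\frac12\pi_{a\wedge b}x-\frac12(\pi_a\pi_b)^nx\|\le0$.
\item[(Sub2)] $\limsup_n\|\frac14\pi_{a\vee b}x-\frac14x
+\frac14(\pi_{a^\perp}\pi_{b^\perp})^nx\|\le0$.
\item[(Sub3)] $\frac12\pi_{a^\perp}x\doteq\frac12x-\frac12\pi_ax$.
\item[(At1)] $\pi_{\at(x)}x\doteq x$ and
$\|\pi_{\at(x)}y\|^2\|x\|^2=|\ip yx|^2$.
\item[(At2)] $\pi_a\rep(a)\doteq\rep(a)$;
$\min(\|\rep(a)\|,1-\|\rep(a)\|)\le0$; $\|\pi_ax\|\le\|\rep(a)\|$.
\item[(At3)] $\|\rep(\at(x))\|\le\bigvee_{n\ge1}R^+_{n,0}(x)$, where $R$ is the
norm.
\item[(K1)] The axioms (H1) for sequences.
\item[(K2)] $\iota_n$ and $\kappa_n$ respect the linear operations up to
$\doteq$; $\ip{\iota_nx}{\iota_my}=\delta_{nm}\ip xy$;
$\ip{\kappa_ns}x=\ip s{\iota_nx}$.
\item[(K3)] $\ip{\res_Ns}t=\sum_{n<N}\ip{\kappa_ns}{\kappa_nt}$ and
$\bigwedge_N\|\frac12s-\frac12\res_Ns\|\le0$.
\item[(K4)] $\kappa_n\varepsilon\doteq2^{-n-1}e_n$.
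\item[(Sp1)] $\pi_{\spa(s)}\kappa_ns\doteq\kappa_ns$.
\item[(Sp2)] $\max\bigl(-\bigwedge_n[\at(\kappa_ns)\le b],\,
[\spa(s)\le b]\bigr)\ge1$.
\item[(Tr)] $R^\pm_{n,q}(\bar x)=\max(\min(\pm n(R(\bar x)-q),1),0)$.
\item[(M1)] $0\le\mu(a)\le1$.
\item[(M2)] $\mu(1)=1$.
\item[(M3)] $\min([a=b],|\mu(a)-\mu(b)|)\le0$.
\item[(M4)] $\mu(a\vee(b\wedge a^\perp))=\mu(a)+\mu(b\wedge a^\perp)$.
\item[(M5)] $\mu(\spa(s))=\bigvee_N\mu(c_N(s))$.
\end{itemize}
The theory $T^{01}$ adds the axiom $\min(\mu(a),1-\mu(a))\le0$. With (M1), it
confines $\mu$ to $\{0,1\}$.

\section{The proof of Theorem~\ref{thm:B}}\label{sec:B}

Fix an arbitrary model of $\Tq$, with vector sort $X$. For $x\in X$, let
$\hat x$ be the function $y\mapsto\ip xy$ on $X$, and let $V\subseteq\CC^X$ be
the complex span of these functions. For $f=\sum_ic_i\hat x_i$ and
$g=\sum_jd_j\hat y_j$, put
\[
\ip fg=\sum_j\overline{d_j}\,f(y_j)=\sum_ic_i\,\overline{g(x_i)}.
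\]
The two expressions show that this hermitian form is well defined. By (H1),
every $\QQ(i)$-linear combination of functions $\hat x$ has a positive multiple
of the form $\hat z$, and $\ip{\hat z}{\hat z}=\|z\|^2$. By continuity in the
coefficients, the form is positive semidefinite. It is definite, by the
Cauchy--Schwarz inequality applied to $f(y)=\ip f{\hat y}$. So $V$ is an inner
product space, and $x\doteq y$ means $\hat x=\hat y$.

For an event $a$, define $P_af=f\circ\pi_a$. This is linear in $f$. By (P), we
have $P_a\hat x=\widehat{\pi_ax}$, and $P_a$ is a symmetric idempotent, that is,
an orthogonal projection of $V$.

\begin{lemma}\label{lem:proj}
In every model of $\Tq$ the following hold.
\begin{enumerate}
\item $P_0=0$, $P_1=\Id$ and $P_{a^\perp}=\Id-P_a$. If $P_a$ and $P_b$ commute,
then $P_{a\wedge b}=P_aP_b$ and $P_{a\vee b}=P_a+P_b-P_aP_b$.
\item If $\hat x\ne0$, then $P_{\at(x)}$ is the projection onto $\CC\hat x$.
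\item If $P_a=P_b$, then $\mu(a)=\mu(b)$.
\item If $P_aP_b=0$, then $\mu(a\vee b)=\mu(a)+\mu(b)$. Moreover, $\mu(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use (Sub0)--(Sub3). For commuting projections, the norms in (Sub1) and
(Sub2) do not depend on $n\ge1$, and so they vanish.

(2) Let $P=P_{\at(x)}$, and let $P'$ be the projection onto $\CC\hat x$. By
(At1), $P$ fixes $\hat x$, so $P'P=P'$. Hence
$\|P\hat y-P'\hat y\|^2=\|P\hat y\|^2-\|P'\hat y\|^2$, which is $0$ by (At1).

(3) By (1), the event $c=a\wedge(a\wedge b)^\perp$ has $P_c=P_a(\Id-P_a)=0$.
Then $\|\rep(c)\|=0$ by the first part of (At2), so $[a\le b]=1$. By symmetry
$[a=b]=1$, and (M3) applies.

(4) Taking adjoints gives $P_bP_a=0$. By (1), the event $b'=b\wedge a^\perp$ has
the same projection as $b$, and $a\vee b'$ has the same projection as $a\vee b$.
Apply (M4) and (3). In particular, $\mu(0)=\mu(0\vee0)=2\mu(0)$.
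\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\mu$ takes its values in $\{0,1\}$. Each nonzero integer
combination $u$ of the orthonormal vectors $\hat e_n$ is proportional to some
$\hat x\ne0$. Put $\nu(u)=\mu(\at(x))$; by Lemma~\ref{lem:proj}, this does not
depend on $x$. For pairwise orthogonal $u_1,\dots,u_k$, the same lemma shows
that the join of the corresponding atoms projects onto their span and has
measure $\sum_i\nu(u_i)$. Therefore
\begin{equation}
\nu(u_1)+\dots+\nu(u_k)\text{ is at most $1$ and depends only on the span of }
u_1,\dots,u_k.\tag{$*$}
\end{equation}

The projection $P_{\spa(\varepsilon)}$ fixes every $\hat e_n$, by (Sp1) and
(K4). These vectors span a dense subspace of $V$, by (H2). Since a projection is
continuous, $P_{\spa(\varepsilon)}=\Id$, and (M2) and (M5) give
\[
1=\mu(\spa(\varepsilon))=\sup_N\sum_{n<N}\nu(\hat e_n).
\]
So $\nu(e)=1$ for some $e=\hat e_n$. Let $f_1,f_2,f_3$ be three of the other
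vectors $\hat e_m$. The orthogonal pairs $e,f_i$ and $e+f_i,e-f_i$ span the same
plane, so one of $e\pm f_i$ has value $1$. Replacing $f_i$ by $-f_i$ where
necessary, we have $\nu(e+f_i)=1$ for $i=1,2,3$. The four vectors
\[
e-f_1+f_2+f_3,\qquad e+f_1-f_2+f_3,\qquad e+f_1+f_2-f_3,\qquad e-f_1-f_2-f_3
\]
are pairwise orthogonal and have the same span as $e,f_1,f_2,f_3$, so one of
them has value $1$. It contains a term $-f_i$, and is therefore orthogonal to
$e+f_i$. This contradicts~$(*)$.
\end{proof}

\history
The impossibility of such valuations on a Hilbert space is due to
Bell~\cite{Bell} and to Kochen and Specker~\cite{KS}. The rays above are among
the twenty-four of Peres~\cite{Pe}, and normalizing a valuation by coordinate
symmetries is also a device of his. Starting from a ray of value $1$ is the
``state-specific'' form of the argument; see~\cite{CEG}. We claim no novelty for
this finite geometry. The space $V$ is the first step in the Moore--Aronszajn
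construction of a reproducing kernel space~\cite{Ar}. The use of (M5) at
$\varepsilon$ to find $e$ is taken from~\cite{AI}.

\section{The proof of Theorem~\ref{thm:C}}\label{sec:C}

The builder will answer from a structure in which only (M5) fails. It is a
variant of the models of finite subtheories in~\cite[Proposition~8.3]{AI}, which
the same construction recovers. We use von Neumann's
theorem~\cite[Lemma~22]{vN}: if $P$ and $P'$ are orthogonal projections of a
Hilbert space, then $(PP')^n$ converges strongly to the projection onto the
intersection of their ranges.

\begin{lemma}\label{lem:model}
The axioms of $T^{01}$ other than \textup{(M5)} have a model in which
$\mu(c_N(s))=0$ for all $N$ and $s$. Every finite subset of $T^{01}$ also has a
model.
\end{lemma}

\begin{proof}
Begin with the closed unit balls of $\ell^2$ and $\ell^2(\NN,\ell^2)$, the
standard basis $(e_n)$, and the lattice of closed subspaces of $\ell^2$. Let
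$\pi_a$ be the projection onto $a$, let $\at(x)=\CC x$, and let $\rep(a)$ be a
unit vector of $a$, or $0$ if $a=0$. Let $\iota_n$ insert and $\kappa_n$ read
the entry of index $n$, let $\res_N$ keep the entries of index less than $N$,
and let $\spa(s)$ be the closed span of the entries. Define the truncations by
(Tr). Then $[a\le b]$ is $1$ if $a\subseteq b$ and $-1$ otherwise. All axioms
that mention neither $\varepsilon$ nor $\mu$ hold: (Sub1) and (Sub2) by von
Neumann's theorem, and the others by inspection.

Let $Z$ be $\NN$ or a finite subset of $\NN$. Give $\varepsilon$ the entry
$2^{-n-1}e_n$ for $n\in Z$, and $0$ otherwise. Retain only the closed subspaces
of finite dimension or finite codimension, and only the sequences that differ
from a scalar multiple of $\varepsilon$ in finitely many entries. These sets are
closed under the operations. In particular, the span of a retained sequence is
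finite-dimensional or contains all but finitely many $e_n$. The axioms just
verified are universal, so they remain true.

Let $\mu$ be $0$ in finite dimension and $1$ in finite codimension, and define
its truncations by (Tr). Two subspaces of finite codimension are never
orthogonal, so (M1)--(M4) hold, as does the zero--one axiom. For $Z=\NN$, axiom
(K4) holds too, which gives the first assertion. For finite $Z$, both sides of
(M5) vanish, and only the instances of (K4) with $n\notin Z$ fail. This gives
the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix $N\ge1$, and let $\chi(s)=\bigvee_j\mu(c_j(s))$ be the right side of (M5).
Expand the first model of Lemma~\ref{lem:model} by a predicate
$Q(s)=\mu(\spa(s))$ of bound $2$, which is also the bound of $\chi$. When $\chi$
is read as $Q$, every axiom of $T^{01}$ is true, and the intervals $I_\varphi$
are unchanged. Under this reading, the builder keeps the position true, except
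for certain atomic commitments that we call \emph{bluffs}. He answers by
Lemma~\ref{lem:answer}, applied to the position without its bluffs, apart from
three cases.
\begin{enumerate}[label=(\roman*)]
\item The challenge is to $\chi(w)\in[\alpha,\beta]$ and names an index $j$. He
adds $\mu(c_j(w))\in[-2,\beta]$. This is true, since
$\mu(c_j(w))=0\le Q(w)\le\beta$.
\item The challenge is to $\chi(w)\in[\alpha,\beta]$ and lets him choose the
index. He chooses $N$ and adds the bluff $\mu(c_N(w))\in[\alpha-2^{-k},2]$. The
interval is nonempty, since $\alpha\le Q(w)\le1$.
\item The challenge is (Tm), to a bluff. He supplies a true record, as for
(Tot), and the resulting commitment is again a bluff.
\end{enumerate}
Every witness in a bluff also occurs in a record or in a commitment on some
$\chi(w)$. Omitting the bluffs therefore does not change which witnesses he may
choose, and all his answers are legal.

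A bluff made in (ii) contains the $N$ distinct symbols
$\kappa_0,\dots,\kappa_{N-1}$, and each step (iii) removes at most one of them.
So no bluff is basic during the first $N$ rounds. All commitments on basic
sentences are then true, and the position is feasible. The assertion on
branching follows from Theorem~\ref{thm:A}(3).
\end{proof}

\begin{remark}
This argument uses the fact that (Tm) evaluates one function symbol per round.
It says nothing about variants of the game in which a whole term is evaluated at
once.
\end{remark}

\begin{thebibliography}{CEG96}

\bibitem[ADI26]{ADI}
O.~Aubone, E.~Due\~nez and J.~Iovino, \emph{Model existence and Scott's theorem
for infinitary real-valued logic: a topological perspective},
arXiv:2611.02247 (2026).

\bibitem[AI26]{AI}
O.~Aubone and J.~Iovino, \emph{Finite refutations in countably additive quantum
probability}, arXiv:2611.05656 (2026).

\bibitem[Aro50]{Ar}
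N.~Aronszajn, \emph{Theory of reproducing kernels}, Trans. Amer. Math. Soc.
\textbf{68} (1950), 337--404.

\bibitem[Bel66]{Bell}
J.~S. Bell, \emph{On the problem of hidden variables in quantum mechanics},
Rev. Modern Phys. \textbf{38} (1966), 447--452.

\bibitem[Bet55]{Be}
E.~W. Beth, \emph{Semantic entailment and formal derivability}, Meded. Kon.
Nederl. Akad. Wetensch. Afd. Letterkunde (N.R.) \textbf{18} (1955), 309--342.

\bibitem[CEG96]{CEG}
A.~Cabello, J.~M. Estebaranz and G.~Garc\'ia-Alcaine,
\emph{Bell--Kochen--Specker theorem: a proof with 18 vectors}, Phys. Lett. A
\textbf{212} (1996), 183--187.

\bibitem[H\"ah91]{Ha}
R.~H\"ahnle, \emph{Uniform notation of tableau rules for multiple-valued
logics}, Proc. International Symposium on Multiple-Valued Logic (Victoria),
IEEE Press, 1991.

\bibitem[Hin55]{Hi}
J.~Hintikka, \emph{Form and content in quantification theory}, Acta Philos.
Fenn. \textbf{8} (1955), 7--55.

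\bibitem[K\H{o}n27]{Ko}
D.~K\H{o}nig, \emph{\"Uber eine Schlussweise aus dem Endlichen ins Unendliche},
Acta Sci. Math. (Szeged) \textbf{3} (1927), 121--130.

\bibitem[KS67]{KS}
S.~Kochen and E.~P. Specker, \emph{The problem of hidden variables in quantum
mechanics}, J. Math. Mech. \textbf{17} (1967), 59--87.

\bibitem[Mak69]{Ma}
M.~Makkai, \emph{On the model theory of denumerably long formulas with finite
strings of quantifiers}, J. Symbolic Logic \textbf{34} (1969), 437--459.

\bibitem[Per91]{Pe}
A.~Peres, \emph{Two simple proofs of the Kochen--Specker theorem}, J. Phys. A
\textbf{24} (1991), L175--L178.

\bibitem[Smu68]{Sm}
R.~M. Smullyan, \emph{First-order logic}, Springer, 1968.

\bibitem[V\"a\"a11]{Va11}
J.~V\"a\"an\"anen, \emph{Models and games}, Cambridge University Press, 2011.

\bibitem[V\"a\"a22]{Va22}
J.~V\"a\"an\"anen, \emph{The strategic balance of games in logic},
arXiv:2212.01658 (2022).

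\bibitem[vN49]{vN}
J.~von Neumann, \emph{On rings of operators. Reduction theory}, Ann. of Math.
\textbf{50} (1949), 401--485.

\end{thebibliography}
\end{document}
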